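# Level Sets of General Fragmentation Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hausdorff dimension of the set of leaves of a self-similar fragmentation tree whose heights lie in a prescribed set, with no Malthusian or integrability hypothesis. When the leaves have dimension $d>1$, almost surely every level has dimension $0$ or $d-1$, and the second case occurs on an open set $U$ of heights. If $d\ge2$, the leaves with heights in $F$ have dimension $d-1+\dim F$, simultaneously for all nonempty $F\subset U$. For $1<d<2$ this can fail, and we find the optimal inequality which replaces it. This extends a theorem of Stephenson on the whole set of leaves.

## 1 Introduction

A self-similar fragmentation describes an object which erodes and splits, each piece evolving independently at a speed given by a power of its mass. Its law is determined by an index $\alpha$, an erosion rate $c\ge0$ and a dislocation measure $\nu$. The latter is a measure on the sequences $\mathbf s=(s_1\ge s_2\ge\dots\ge0)$ with $\sum s_i\le1$ and $s_1<1$, which integrates $1-s_1$. Throughout, we assume only that $\alpha<0$ and $\nu\ne0$. The genealogy of the process is then a compact rooted $\mathbb R$-tree $\mathcal T$, whose set of leaves we call $\mathcal L$. Put
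$$\psi(p)=cp+\int\Big(1-\sum_i s_i^p\Big)d\nu(\mathbf s),\qquad p'=\inf\{p>0:\psi(p)\ge0\},\qquad d=\frac{p'}{|\alpha|}.$$

Our starting point is the main theorem of Stephenson [18], which followed the work of Haas and Miermont [13] on conservative fragmentations. It assumes the hypothesis **(H)** that $\psi$ takes a finite negative value on $[0,1]$, and states that $\dim\mathcal L=d$ almost surely when $\mathcal L$ is uncountable. The upper bound in [18] does not need **(H)**. Formulas of this kind have since been proved for recursively constructed trees [16], multi-type fragmentation trees [19] and self-similar Markov trees [4, 6]. They concern the set of all leaves.

We ask how this dimension is distributed among heights. Let $ht$ be the distance to the root, and put
$$\mathcal T(F)=\{z\in\mathcal T:ht(z)\in F\},\qquad \mathcal L(F)=\mathcal L\cap\mathcal T(F),\qquad \mathcal L(t)=\mathcal L(\{t\}).$$
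All leaves have heights in $(0,t_*)$, where $t_*=1/(c|\alpha|)\in(0,\infty]$. Our first result removes **(H)** and allows a set of heights.

**Theorem 1.1.**

*(i) Almost surely, if $\mathcal L$ is uncountable, then $\dim\mathcal L=d$.*

*(ii) Let $F\subset(0,t_*)$ be a nonempty Borel set. If $d<1$, assume that its Hausdorff and packing dimensions agree. If $d-1+\dim F$ is positive, it is the essential supremum of $\dim\mathcal L(F)$. If it is negative, $\mathcal L(F)$ is almost surely empty.*

The main results hold for all levels, or for all sets of levels, at once. Let $U=\{t:\dim\mathcal L(t)>0\}$.

**Theorem 1.2.** *Suppose $d>1$. Almost surely, $U$ is open, it is nonempty if $\mathcal L$ is uncountable, and*
$$\dim\mathcal L(t)=d-1\quad\text{for every }t\in U.$$
*Moreover, for each fixed $t$, almost surely either $t\in U$ or $\mathcal L(t)=\emptyset$.*

Let $\Psi_d$ be the inverse of the function $s\mapsto\min(s,1)(s+1-d)$ on $[d-1,\infty)$:
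$$\Psi_d(\beta)=\max\Big\{d-1+\beta,\ \tfrac12\Big(d-1+\sqrt{(d-1)^2+4\beta}\Big)\Big\}.$$

**Theorem 1.3.** *Suppose $d>1$.*

*(i) Almost surely, for every nonempty $F\subset U$,*
$$d-1+\dim F\le\dim\mathcal L(F)\le\Psi_d(\dim F).$$
*The bounds agree when $d+\dim F\ge2$, hence for every $F$ when $d\ge2$.*

*(ii) If $\nu(s_{N+1}>0)=0$ for some $N$, then almost surely the first inequality is an equality for every such $F$.*

*(iii) For each $d\in(1,2)$ there is a conservative fragmentation with the following property. For each $\beta\in(0,2-d)$, almost surely some compact $F\subset U$ has $\dim F=\beta$ and $\dim\mathcal L(F)=\Psi_d(\beta)>d-1+\beta$.*

The closest earlier results concern Lévy trees. Duquesne and Le Gall [9, Theorem 5.5] treated a fixed regular set of heights. Duhalde [8] treated all levels of the Brownian tree at once. Balança [1] proved $\dim\mathcal T(F)=d-1+\dim F$ for non-Brownian stable trees, simultaneously for all Borel sets $F$ strictly between the root and the top of the tree. These works use local times and continuous-state branching processes. Stable trees have $d\ge2$, which by Theorem 1.3 is exactly the range of $d>1$ in which the uniform formula holds for every fragmentation. For fragmentations, the distribution of the mass measure among heights was studied in [12, 13].

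*Note:* $\dim$ and $\dim_P$ denote Hausdorff and packing dimension. The positive constants $C$ and $c_1$ may change from line to line.

## 2 Background and notation

### 2.1 Fragments and subtrees

Put $a=|\alpha|$ and $b=ac$, so that $t_*=1/b$. Let $\Pi$ be the homogeneous fragmentation with parameters $(c,\nu)$, and let $\Pi^\alpha$ be its self-similar time change. Their filtrations are $(\mathcal F_u)$ and $(\mathcal G_t)$. We call the parameter of $\Pi$ *time*, and that of $\Pi^\alpha$ *height*.

A *fragment* $v$ at time $u$ is a block of $\Pi(u)$ with positive mass $|v|$. Its *scale* is $x_v=|v|^a$. Its height $h_v\le u$ is the integral over $[0,u]$ of the scale of its ancestor. The fragments of height $t$ are the blocks of positive mass of $\Pi^\alpha(t)$, and we call their set $\mathcal V_t$.

By [18, Section 3], $\mathcal V_t$ is in bijection with the components of $\{ht>t\}$, and $\mathcal T$ carries a probability measure $\mu$ giving mass $|v|$ to the component of $v$. Let $\mathcal T^v$ be the closure of this component, rooted at its lowest point. Let $H_v$ be its height measured from that point, and let $H$ be the height of $\mathcal T$.

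The *fragmentation property* says that, given the past, the fragments evolve as independent rescaled copies of the process. In particular the trees $x_v^{-1}\mathcal T^v$ are independent copies of $\mathcal T$. It holds at fixed heights, at bounded $(\mathcal F_u)$-stopping times, and along stopping lines [3, Chapter 3, in particular Lemma 3.14].

For a leaf $z$ and $h<ht(z)$, let $x_z(h)$ be the scale of the fragment of height $h$ containing $z$, and put
$$R_z(h)=\frac{ht(z)-h}{x_z(h)}.$$
This function is càdlàg and has no downward jumps. The leaf is *proper* if $x_z(h)\to0$ as $h\uparrow ht(z)$. The other leaves are atoms of $\mu$, so there are countably many of them. The set $\mathcal T(t)\setminus\mathcal L(t)$ is also countable, since it consists of the roots of the fragments in $\mathcal V_t$.

### 2.2 The tagged fragment

Let $Y_u=e^{-\xi_u}$ be the scale of the block of $\Pi(u)$ containing $1$, and let $A_u=\int_0^uY_w\,dw$. This block is a size-biased pick. The process $\xi$ is a possibly killed subordinator with Laplace exponent $\lambda\mapsto\psi(1+a\lambda)$ and drift $b$ [18, Section 2.1.4]. Any subordinator with drift $b$ satisfies $\xi_u/u\to b$ almost surely as $u\downarrow0$ [2, Chapter III].

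For $p>0$ and $\delta\in[0,1)$, let
$$\psi_\delta(p)=cp+\int\Big(1-\sum_is_i^p\mathbf 1_{\{s_i\ge\delta\}}\Big)d\nu(\mathbf s).$$
This is finite for $\delta>0$, and decreases to $\psi(p)$ as $\delta\downarrow0$. When it is finite, let $\xi^{p,\delta}$ be the unkilled subordinator with drift $b$ and Lévy measure $\int\sum_i s_i^p\mathbf 1_{\{s_i\ge\delta\}}\mathbf 1_{\{-a\log s_i\in\cdot\}}\,d\nu$. For $g\ge0$,
$$E\sum_{v\text{ at time }u}|v|^pg(h_v,x_v)\ \ge\ e^{-u\psi_\delta(p)}\,E\,g\Big(\int_0^ue^{-\xi^{p,\delta}_w}dw,\ e^{-\xi_u^{p,\delta}}\Big),\tag{2.1}$$
with equality if $\delta=0$. Indeed, the left side is $E[Y_u^{(p-1)/a}g(A_u,Y_u);Y_u>0]$. Killing $\xi$ at its first jump larger than $-a\log\delta$ and applying the Esscher transform gives the right side.

Given a target height $y>0$, put $V_u=(y-A_u)/Y_u$ as long as $Y_u>0$. This is the target as seen from the rescaled tagged fragment. Since $Y$ is nonincreasing,
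$$V_{u'}\ge V_u-(u'-u)\qquad\text{if }u\le u'\text{ and }V_{u'}\ge0.\tag{2.2}$$

### 2.3 Two preliminary lemmas

**Lemma 2.1.** *(i) $E[H^\gamma]<\infty$ for every $\gamma>-1$.*

*(ii) There is a constant $K\in(0,t_*)$ such that, almost surely, every leaf $z$ satisfies $\liminf_{h\uparrow ht(z)}R_z(h)<K$. In particular, every leaf has height less than $t_*$.*

*Proof.* Let $x^*(u)$ be the largest scale at time $u$. Then $H\le\int_0^\infty x^*(u)\,du$ and $E[x^*(u)^{p/a}]\le e^{-u\psi(p)}$ for $p\ge2$. Minkowski's inequality gives all positive moments of $H$. Moreover $H\ge2rY_{2r}$, so $P(H\le r)\le2E[1-Y_{2r}]\le Cr$. This proves (i).

Since $\nu\neq0$, we can choose $\kappa\in(b,a\psi(2)/2)$. By Borel–Cantelli and monotonicity, $x^*(u)\le Ce^{-\kappa u}$ for a random constant $C$. Let $z$ have height $t$. Its ancestor of height $h$ is a fragment at time
$$\tau(h)=\int_0^h\frac{dw}{x_z(w)}=\int_0^h\frac{R_z(w)}{t-w}\,dw.$$
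We have $t-h\le\int_{\tau(h)}^\infty x^*(u)\,du$, so $\tau(h)\le\kappa^{-1}\log\frac1{t-h}+O(1)$. Hence $\liminf R_z\le1/\kappa$, and any $K\in(1/\kappa,t_*)$ works. Finally, erosion gives $x_z(h)\le1-bh$, so $t\ge t_*$ would force $R_z\ge t_*$. ∎

**Lemma 2.2.** *Consider a property which holds with positive probability, and which holds for $\mathcal T$ whenever it holds for some $x_v^{-1}\mathcal T^v$. Then it holds almost surely on the event that $\mathcal L$ is uncountable.*

*Proof.* Freeze each fragment as soon as its scale is at most $1/n$. Distinct proper leaves lie in distinct frozen fragments for large $n$. So if $\mathcal L$ is uncountable, the number of frozen fragments tends to infinity. Their subtrees have the property independently, each with the same positive probability. ∎

### 2.4 Hausdorff dimension

We use Frostman's lemma, the mass distribution principle and the energy criterion [10]. We also use that a set with $\dim_PF<\beta$ is a countable union of sets of upper box dimension less than $\beta$. Recall that the Hausdorff content $\mathcal H^s_\infty$ and the measure $\mathcal H^s$ have the same null sets.

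Since $ht$ is Lipschitz, Eilenberg's inequality [11, 2.10.25] gives, for any $B\subset\mathcal T$ and $s,\beta\ge0$,
$$\mathcal H^{s+\beta}(B)=0\ \Longrightarrow\ \mathcal H^s(B\cap\mathcal T(t))=0\text{ for }\mathcal H^\beta\text{-almost every }t.\tag{2.3}$$

For $s>0$, let $U_s$ be the interior of $\{t:\dim\mathcal L(t)\ge s\}$. The Hausdorff contents of $\mathcal T(t)$ are upper semicontinuous functions of $(\mathcal T,t)$. So events such as $\{[y,y']\subset U_s\}$ are universally measurable. All probability spaces are taken complete.

## 3 The fragments at a fixed height

Let $S_\gamma(t)=\sum_{v\in\mathcal V_t}x_v^\gamma$ and $f_\gamma(t)=E[S_\gamma(t)]$.

### 3.1 First moments

**Proposition 3.1.** *Let $\gamma>d-1$. Then $f_\gamma$ is bounded on $[0,t_0]$ for every $t_0<t_*$. If also $\gamma\ge0$, it is bounded on $[0,\infty)$.*

The second assertion is proved by bounding a Mellin transform, an approach to exponential functionals developed by Patie and Savov [14].

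*Proof.* Put $p=a(\gamma+1)>p'$, so that $\psi(p)>0$. In this proof $\xi$ stands for $\xi^{p,0}$. Let $\zeta$ be an independent exponential variable of rate $\psi(p)$. For $u<\zeta$, put
$$\Lambda_u=\int_u^\zeta e^{-(\xi_w-\xi_u)}dw,\qquad \Lambda=\Lambda_0.$$
Changing variables from height to time and using (2.1), we get
$$\int_0^\infty g(t)f_\gamma(t)\,dt=\int_0^\infty du\ E\sum_{v\text{ at time }u}x_v^{\gamma+1}g(h_v)=\frac{E[g(\Lambda)]}{\psi(p)}.$$
So $\psi(p)f_\gamma$ is a density of $\Lambda$. We also have $f_\gamma(t)=E[X_t^{\gamma-1/a};X_t>0]$, where $X_t$ is the scale of the tagged fragment at height $t$. As $X$ is right-continuous, Fatou's lemma shows that it suffices to bound the density almost everywhere.

*The bound on $[0,t_0]$.* Choose $b'>b$ with $b't_0<1$. There are $\eta,\kappa>0$ such that
$$P(\zeta>\eta,\ \xi_u\le b'u\text{ for all }u\le\eta)\ge\tfrac12,$$
and such that $e^{-b'u}(t+u)>t+\kappa u$ for $0<u\le\eta$ and $t\le t_0$.

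Fix $t\le t_0$ and $r>0$. For $u\le\eta$, let $B_u$ be the event that $\zeta>u$, that $\xi_u-\xi_w\le b'(u-w)$ for all $w\le u$, and that $\Lambda_u\in[t,t+r]$. Time reversal and independence give $P(B_u)\ge\frac12P(\Lambda\in[t,t+r])$. On $B_u$ we have, for $w<u$,
$$\Lambda_w\ge e^{-b'(u-w)}(u-w+\Lambda_u)>t+\kappa(u-w).$$
So the events $B_u$, for $u\le\eta$ a multiple of $r/\kappa$, are disjoint. Hence $P(\Lambda\in[t,t+r])\le2r/(\kappa\eta)$.

*The global bound.* Let $\gamma\ge0$. Let $\phi(z)=\psi(p+az)$ be the Laplace exponent of $\xi$ killed at $\zeta$. Then
$$\frac{\phi(z)}z=b+\int_0^\infty e^{-zw}\,\overline m(w)\,dw,$$
where $\overline m$ is the killing rate plus the tail of the Lévy measure. If $\nu$ is infinite, then $\overline m(0+)=\infty$. Otherwise $\overline m(0+)$ equals $cp$ plus the total mass of $\nu$, which exceeds $b$ because $p\ge a$. So there are $\lambda>b$ and $w_0>0$ with $\overline m\ge\lambda$ on $(0,w_0)$.

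For $z=k+iy$ with $k\ge1$, we have $|\phi(z)/z|\le\phi(k)/k$. Separating $\lambda\mathbf 1_{(0,w_0)}$ from $\overline m$ also gives
$$\Big|\frac{\phi(z)}z\Big|\le\frac{\phi(k)}k-\frac{\lambda(1-e^{-kw_0})}k+\frac{2\lambda}{|y|}.$$
Since $\phi(k)/k\to b<\lambda$, there are $\theta>1$, $k_0>\theta$ and $\varepsilon>0$ such that the right side is at most $(1-\theta/k)\phi(k)/k$ for $k_0\le k\le\varepsilon|y|$.

Taking expectations in $\Lambda^z=z\int_0^\zeta e^{-z\xi_u}\Lambda_u^{z-1}du$ gives the classical recursion [5]
$$E[\Lambda^{z-1}]=\frac{\phi(z)}zE[\Lambda^z],\qquad\operatorname{Re}z\ge1.$$
In particular $E[\Lambda^n]\prod_{k\le n}\phi(k)/k=1$. Taking $n=\lfloor\varepsilon|y|\rfloor$, we obtain
$$|E[\Lambda^{iy}]|\le E[\Lambda^n]\prod_{k=1}^n\Big|\frac{\phi(k+iy)}{k+iy}\Big|\le\prod_{k=k_0}^n\Big(1-\frac\theta k\Big)=O(|y|^{-\theta}).$$
So $\log\Lambda$ has a bounded density, which means that $f_\gamma(t)\le C/t$ almost everywhere. Together with the first bound, this ends the proof. ∎

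### 3.2 Exponential moments

The next result is used only for Theorem 1.3(ii).

**Proposition 3.2.** *Suppose $\nu(s_{N+1}>0)=0$, and let $\gamma>\max(d-1,0)$. Then $\sup_tE[e^{S_\gamma(t)/m}]<\infty$ for some $m>0$.*

*Proof.* Fix $t$. Freeze each fragment as soon as its mass is at most $1/2$ or its height is $t$. At each height there is at most one unfrozen fragment. For $h\le t$, put
$$Z_h=\sum_{v\text{ frozen},\ h_v\le h}x_v^\gamma f_\gamma\big((t-h_v)/x_v\big).$$
This adapted increasing process has jumps at most $N\|f_\gamma\|_\infty$. By the fragmentation property, $E[Z_t]=f_\gamma(t)$ and $E[Z_t-Z_h\mid\mathcal G_h]\le\|f_\gamma\|_\infty$. The last bound extends to stopping times by right-continuity.

We now use the argument behind the energy inequalities of [7, Chapter VI]. Put $K_0=(N+1)\|f_\gamma\|_\infty$. Stopping when $Z$ first exceeds $\lambda$ gives $E[(Z_t-\lambda)^+]\le K_0P(Z_t>\lambda)$. Integrating against $k(k-1)\lambda^{k-2}d\lambda$ gives $E[Z_t^k]\le kK_0E[Z_t^{k-1}]$ for $k\ge2$. Therefore
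$$E[e^{Z_t/m}]\le\exp\Big(\frac{f_\gamma(t)}{m-K_0}\Big),\qquad m>K_0.\tag{3.1}$$

Restart the procedure, after rescaling, in each fragment frozen below height $t$, and iterate. Let $\Phi_n$ be the sum of $x_v^\gamma f_\gamma((t-h_v)/x_v)$ over the fragments present after $n$ rounds, with $\Phi_0=f_\gamma(t)$. Those which are still below height $t$ have scale at most $2^{-an}$. By (3.1), $e^{\Phi_n/m_n}$ is a supermartingale, where $m_n=1+K_0\sum_{j<n}2^{-a\gamma j}$.

Each fragment of $\mathcal V_t$ is reached after finitely many rounds, so $\liminf\Phi_n\ge S_\gamma(t)$. Fatou's lemma concludes, with $m=\lim m_n$. ∎

## 4 The lower bounds

### 4.1 A measure on the leaves

We will construct finite families $\mathcal C_n$ of disjoint fragments, whose scales tend to $0$ uniformly. The family $\mathcal C_0$ consists of the initial fragment. Each member of $\mathcal C_{n+1}$ descends from a member of $\mathcal C_n$ of strictly smaller height, called its parent.

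A *ray* is an infinite line of descent $(v_n)$. The roots of the $\mathcal T^{v_n}$ increase to a point $z$. This point is a leaf, because any fragment above it would be contained in every $v_n$. If
$$ht(z)\ge h_{v_n}+\delta_n,\tag{4.1}$$
then $z$ is at distance at least $\delta_n$ from the limit of any ray which avoids $v_n$.

The following lemma is a form of the usual second moment method. Give each fragment a weight $w(v)\ge0$, the initial one having weight $1$. Let $w^+(v)$ be the total weight of the children of $v$. Let $\mathcal A$ be the set of limits of the rays with positive weights.

**Lemma 4.1.** *Suppose that, given the construction up to generation $n$, the variables $w^+(v)$, $v\in\mathcal C_n$, are independent, have means $w(v)$, and are bounded by a constant $\varepsilon_n$. Suppose that rays with positive weights satisfy (4.1) with constants $\delta_n>0$, and that*
$$\sum_n\varepsilon_n\big(\delta_1^{-s'}+\dots+\delta_{n+1}^{-s'}\big)<\infty\quad\text{for all }s'\in(0,s).$$
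*Then $\dim\mathcal A\ge s$ with positive probability.*

*Proof.* For $v\in\mathcal C_n$, the total weight of its descendants in generation $k\ge n$ is a martingale. The conditional variance of its increment at step $k$ is at most $\varepsilon_k$ times its current value. So it converges in $L^2$ to a limit $W_v$. Since $w(v)\le\varepsilon_n$,
$$E\sum_{v\in\mathcal C_n}W_v^2\le2\sum_{k\ge n}\varepsilon_k.$$
The $W_v$ define a measure without atoms on the rays with positive weights, and its mean total mass is $1$. The $s'$-energy of its image on $\mathcal A$ is at most $\sum_n\delta_{n+1}^{-s'}\sum_{v\in\mathcal C_n}W_v^2$, which has finite expectation. ∎

### 4.2 A reduced family of fragments

Let $J=[j_0,j_1]\subset(0,t_*)$ have positive length, and let $J'$ be its middle third. The *window* of a fragment $v$ is $J_v=h_v+x_vJ$. We also put $J'_v=h_v+x_vJ'$. As in [13, 18], we truncate the dislocations. The additional task here is to reach every prescribed height.

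**Lemma 4.2.** *Suppose $d>0$, and let $\gamma<d-1$ and $\varepsilon>0$. There are arbitrarily small $\rho>0$ for which the following holds with a suitable bounded random time $\sigma\ge1$, independent of $\Pi$. The set $\mathcal C_1$ of fragments at time $\sigma$ with scale in $[\rho^{1+\varepsilon},\rho]$ satisfies*
$$E\,\#\{v\in\mathcal C_1:t\in J'_v\}\ge\rho^{-\gamma}\qquad\text{for every }t\in J.$$

*Proof.* Decreasing $\varepsilon$, we may choose $p\in(0,p')$ with $p/a>\gamma+1+\varepsilon$. Then choose $\delta>0$ with $\psi_\delta(p)<0$. The subordinator $\xi^{p,\delta}$ has a nonzero Lévy measure and a finite mean $m>0$. Its value at time $j_0/4$ is an unbounded random variable, so $\int_0^\infty\exp(-\xi_u^{p,\delta})\,du\le j_0/2$ with positive probability.

Take $n$ large and $\rho=\exp(-nm/(1+\varepsilon/3))$. By (2.1) and the law of large numbers,
$$E\,\#\{v\text{ at time }n:\ h_v\le j_0/2,\ \rho^{1+\varepsilon/2}\le x_v\le\rho\}\ge c_1\rho^{-p/a}.\tag{4.2}$$

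We add an initial phase which spreads out the target. Choose $b'>b$ and $L$ with $(1-e^{-b'L})/b'>j_1$. The event $B=\{\xi_u\le b'u\text{ for all }u\le L\}$ has positive probability: this is true for small $L$, and the Markov property extends it to all $L$.

Fix a target $t\in J$. On $B$, we have $Y_L\ge e^{-b'L}$, and $V$ goes from $t\ge j_0$ to $0$ before time $L$. By (2.2), it spends time at least $|Q|$ in each interval $Q\subset[0,j_0]$. So if $\sigma_0$ is independent and uniform on $[0,L]$,
$$P(V_{\sigma_0}\in Q,\ Y_{\sigma_0}\ge e^{-b'L})\ge P(B)|Q|/L.\tag{4.3}$$

Put $\sigma=\sigma_0+n$, and count only descendants of the tagged fragment at time $\sigma_0$. A descendant $v$ with relative height $h$ and relative scale $x$ has $t\in J'_v$ exactly when $V_{\sigma_0}\in h+xJ'$. For $(h,x)$ as in (4.2) and $\rho$ small, this interval lies in $[0,j_0]$, and $e^{-b'L}x\ge\rho^{1+\varepsilon}$. The relative data are independent of $(V_{\sigma_0},Y_{\sigma_0})$. So (4.2) and (4.3) give an expected count of at least $c_1\rho^{1+\varepsilon/2-p/a}$, which exceeds $\rho^{-\gamma}$ for small $\rho$. ∎

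Iterate this selection inside each selected fragment, using independent copies of $\sigma$. This gives families $\mathcal C_n$ with scales in $[\rho^{n(1+\varepsilon)},\rho^n]$. Since mass cannot increase, each fragment has at most $N_0=\rho^{-(1+\varepsilon)/a}$ children. If all the windows along a ray contain $t$, its limit has height $t$, and (4.1) holds with $\delta_n=j_0\rho^{n(1+\varepsilon)}$.

### 4.3 A fixed set of heights

**Proposition 4.3.** *Let $F\subset(0,t_*)$ be a nonempty Borel set, and let $0<s<d-1+\dim F$. Then $\dim\mathcal L(F)\ge s$ with positive probability.*

*Proof.* By Frostman's lemma we can choose $\gamma<d-1$, $\beta\ge0$ and $\varepsilon>0$ with $\gamma+\beta>s(1+\varepsilon)$, together with a probability measure $\pi$ on a compact set $F_0\subset F$ such that $\pi(Q)\le C|Q|^\beta$ for all intervals $Q$. Take $J\supset F_0$ and the families above. Put $m(y)=E\,\#\{v\in\mathcal C_1:y\in J_v\}$, so that $m\ge\rho^{-\gamma}$ on $J$.

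Give the initial fragment the function $\mathbf 1_J$. For a child $v'$ of $v$, define
$$g_{v'}(t)=\frac{g_v(t)\,\mathbf 1_{J_{v'}}(t)}{m((t-h_v)/x_v)},$$
with $g_{v'}=0$ where $g_v=0$. The weights $w(v)=\int g_v\,d\pi$ have the conditional means required by Lemma 4.1. In generation $n$ they are at most $\rho^{n\gamma}\pi(J_v)\le C\rho^{n(\gamma+\beta)}$, so we may take $\varepsilon_n=C\rho^{n(\gamma+\beta)}$.

Along a ray with positive weights, the compact sets $F_0\cap J_{v_0}\cap\dots\cap J_{v_n}$ are nonempty, so they have a common point. Hence (4.1) holds and $\mathcal A\subset\mathcal L(F)$. Lemma 4.1 concludes. ∎

### 4.4 An interval of heights

The next proof combines large deviations with a union bound over targets, as is done for projections of fractal percolation [15].

**Proposition 4.4.** *Suppose $0<s<d-1$. For every compact $Q\subset(0,t_*)$ there is $\eta\in(0,1)$ such that $P([t-\eta,t+\eta]\subset U_s)\ge\eta$ for all $t\in Q$.*

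*Proof.* By compactness, it suffices to show that each $t_0\in(0,t_*)$ has a neighbourhood which lies in $U_s$ with positive probability. Take $J\ni t_0$, and choose $\gamma,\varepsilon$ with $s(1+\varepsilon)<\gamma<d-1$. Take $\rho$ in Lemma 4.2 so small that some integer $D$ satisfies $\rho^{-s(1+\varepsilon)}\le D\le\rho^{-\gamma}/4$.

Let $L$ be a large integer. The expected number of $v\in\mathcal C_n$ with $t_0\in J'_v$ is at least $\rho^{-n\gamma}$. So for some $n_0$, with positive probability, $\mathcal C_{n_0}$ contains $L$ such fragments. We condition on this event.

Put $\ell_n=|J|\rho^{n(1+\varepsilon)}/3$. If $v\in\mathcal C_n$ and $t\in J'_v$, then $[t-\ell_n,t+\ell_n]\subset J_v$. Let $I_0$ be the interval of length $\ell_{n_0}$ centred at $t_0$, and let $q=\lceil\rho^{-1-\varepsilon}\rceil$. Divide $I_0$ into $q^k$ equal closed intervals *of order $k$*. Their length is at most $\ell_{n_0+k}$.

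For each interval $I$ of order $k$, we try to form $D^k$ disjoint *teams*. Each team consists of $(k+1)L$ members of $\mathcal C_{n_0+k}$ whose windows contain $I$. For $k=0$ this is already done.

Given a team for $I$ and an interval $I'\subset I$ of order $k+1$, count the children of the team whose windows contain $I'$. This count is a sum of $(k+1)L$ conditionally independent variables in $[0,N_0]$, each of mean at least $4D$. By Hoeffding's inequality it is at least $2D(k+1)L\ge D(k+2)L$, except with probability $e^{-c_1(k+1)L}$, where $c_1=8D^2/N_0^2$. When it is, we form $D$ teams for $I'$ from these children. The total probability of failure is at most
$$\sum_{k\ge0}q^{k+1}D^ke^{-c_1(k+1)L},$$
which is less than $1$ for large $L$.

Suppose there is no failure, and let $t\in I_0$. Choose nested intervals of all orders containing $t$. Consider the uniform probability on the members of the teams for the interval of order $k$. For $j\le k$, the descendants of one fragment of $\mathcal C_{n_0+j}$ receive mass at most $D^{-j}$. A diagonal limit gives a probability measure on rays with the same bound. Its image is carried by $\mathcal L(t)$. By (4.1), it gives mass at most $D^{-j}\le C\delta_{n_0+j+1}^s$ to each set of diameter less than $\delta_{n_0+j}$. Thus $\dim\mathcal L(t)\ge s$. ∎

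## 5 The upper bounds

Let $N(t,r)=\#\{v\in\mathcal V_t:H_v\ge r\}$. The set $\mathcal T([t+r,t+2r])$ is covered by $N(t,r)$ sets of diameter at most $4r$. For $\gamma>0$, Lemma 2.1 gives
$$E[N(t,r)\mid\mathcal G_t]\le Cr^{-\gamma}S_\gamma(t).\tag{5.1}$$

### 5.1 A fixed set of heights

**Proposition 5.1.** *Let $F\subset(0,t_*)$ be nonempty. If $d\ge1$, then $\dim\mathcal T(F)\le d-1+\dim F$ almost surely. If $d<1$, then $\dim\mathcal L(F)\le d-1+\dim_PF$ almost surely, where a negative bound means that $\mathcal L(F)=\emptyset$.*

*Proof.* We may assume that $F$ lies in a compact subset of $(0,t_*)$.

Let $d\ge1$, $\gamma>d-1$ and $\beta>\dim F$. Cover $F$ by short intervals of lengths $r_i$. By (5.1) and Proposition 3.1, $\mathcal H_\infty^{\gamma+\beta}(\mathcal T(F))$ is bounded by a variable of mean at most $C\sum_ir_i^\beta$. This sum can be made arbitrarily small.

Now let $d<1$, $\gamma\in(d-1,0)$ and $\beta>\dim_PF$. We may assume that $F$ has upper box dimension less than $\beta$. For $r=2^{-n}$, let $\mathcal N_n$ be the set of fragments $v$ such that $H_v\le4r$ and $h_v$ is a multiple of $r$ within distance $4r$ of $F$. We have $\mathbf 1_{\{H_v\le4r\}}\le(H_v/4r)^\gamma$. So Lemma 2.1 and Proposition 3.1 give $E\,\#\mathcal N_n\le Cr^{-\beta-\gamma}$ for large $n$.

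Let $z\in\mathcal L(F)$, and let $y$ be a strict ancestor of $z$. Choose $n$ so that the subtree above $y$ has height in $[2r,4r)$. By compactness, $n\to\infty$ as $y\to z$. Take the multiple $t$ of $r$ in $[ht(y),ht(y)+r)$, and the fragment of $\mathcal V_t$ containing a highest point above $y$. This fragment belongs to $\mathcal N_n$, and its root is within $5r$ of $z$.

Thus every point of $\mathcal L(F)$ lies, for infinitely many $n$, in one of $\#\mathcal N_n$ balls of radius $5\cdot2^{-n}$. So $\dim\mathcal L(F)\le\beta+\gamma$, and $\mathcal L(F)$ is empty if $\beta+\gamma<0$. ∎

*Proof of Theorem 1.1.* Part (ii) follows from Propositions 4.3 and 5.1. For (i), apply them with $F=(0,t_*)$ and use Lemma 2.2. ∎

### 5.2 All sets of heights at once

One dislocation can create a very large number of fragments, so we cannot bound $N(t,r)$ sharply for all $t$ at once. However, these fragments all lie close to one point. We will either cover such a cluster by a single set, or place it in an exceptional set which does not depend on $F$.

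**Proposition 5.2.** *Suppose $d>1$. Almost surely, $\dim\mathcal T(F)\le\Psi_d(\dim F)$ for every nonempty $F\subset(0,\infty)$.*

*Proof.* Fix $s>\gamma>d-1$, and put $\beta=\min(s,1)(s-\gamma)$. We show that, almost surely, $\dim F<\beta$ implies $\dim\mathcal T(F)\le s$. Taking $s$ and $\gamma$ rational then gives the result.

*Step 1: the exceptional set.* For a dyadic interval $I=[j2^{-k},(j+1)2^{-k}]$ with $j\ge1$ and $k\ge0$, put $t_I=(j-1)2^{-k}$. We call $k$ the order of $I$. Both halves $I'$ of $I$ satisfy $t_{I'}>t_I$.

For $v\in\mathcal V_{t_I}$, the *piece* $\mathcal T^v\cap\mathcal T(I)$ has diameter at most $4|I|$. Call it *thick* if, for one of the halves $I'$,
$$\sum_{v'\in\mathcal V_{t_{I'}},\ v'\subset v}x_{v'}^\gamma>|I|^{s-1}.$$
By Proposition 3.1, the expected number of thick pieces of order $k$ in a bounded range of heights is at most $C2^k2^{k(s-1)}=C2^{ks}$. So the points which lie in infinitely many thick pieces form a set of dimension at most $s$.

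For a dyadic interval $I_*$, let $\mathcal K(I_*)$ be the set of points of $\mathcal T(I_*)$ which lie in no thick piece with $I\subset I_*$. These countably many sets cover all the remaining points of positive height. Fix $I_*$, of order $n_0$. It suffices to prove that, almost surely, for all large $n$ and all $I\subset I_*$ of order $n$,
$$\mathcal H^s_\infty\big(\mathcal K(I_*)\cap\mathcal T(I)\big)\le Cn^3|I|^\beta.\tag{5.2}$$
Indeed, summing (5.2) over dyadic covers gives $\mathcal H^s(\mathcal K(I_*)\cap\mathcal T(F))=0$ whenever $\dim F<\beta$.

*Step 2: a truncated exploration.* Fix $I$, and put $r=2^{-n}$. Let $I_*=I_{n_0}\supset\dots\supset I_n=I$ be the chain of dyadic intervals leading to $I$, and put $t_k=t_{I_k}$.

For $v\in\mathcal V_{t_k}$, let $w(v)$ be the conditional expectation, given $\mathcal G_{t_k}$, of the number of its descendants counted by $N(t_n,r)$. By (5.1), scaling and Proposition 3.1,
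$$w(v)\le C_1(x_v/r)^\gamma\tag{5.3}$$
for a constant $C_1\ge1$. For $k<n$, let $w^+(v)$ be the sum of $w$ over the descendants of $v$ in $\mathcal V_{t_{k+1}}$. For $k=n$, let $w^+(v)=\mathbf 1_{\{H_v\ge r\}}$. Given $\mathcal G_{t_k}$, these variables are independent with means $w(v)$.

Put $M=C_1r^{\beta-s}$, so that $M\ge C_1r^{-\gamma}\ge1$. Explore the heights $t_{n_0},\dots,t_n$ in turn. If a fragment has $w^+(v)>M$, *stop* it and discard its descendants. Let $\Sigma_{n_0}=\sum_{v\in\mathcal V_{t_{n_0}}}w(v)$ and, for $n_0\le k\le n$,
$$\Sigma_{k+1}=M\,\#\{\text{fragments stopped at steps before }k\}+\sum_v\min(w^+(v),M),$$
where the sum runs over the fragments of $\mathcal V_{t_k}$ which have not been discarded. Replacing $\min(w^+(v),M)$ by $w(v)$ in this expression gives $\Sigma_k$.

A variable $X\in[0,1]$ satisfies $E[e^{\theta X}]\le\exp((e^\theta-1)E[X])$. Also $e^{1/(k+2)}-1\le1/(k+1)$. Hence $\exp(\Sigma_k/((k+1)M))$ is a supermartingale, conditionally on $\mathcal G_{t_{n_0}}$. Since $\Sigma_{n_0}\le MS_\gamma(t_{n_0})$, we obtain
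$$P(\Sigma_{n+1}>n^3M\mid\mathcal G_{t_{n_0}})\le\exp\Big(S_\gamma(t_{n_0})-\frac{n^3}{n+2}\Big).$$
The variable $S_\gamma(t_{n_0})$ is finite and does not depend on $I$. By Borel–Cantelli, almost surely $\Sigma_{n+1}\le n^3M$ for all large $n$ and all $I$. So at most $n^3$ fragments are stopped, and at most $n^3M$ undiscarded fragments are counted by $N(t_n,r)$.

*Step 3: the cover.* A point of $\mathcal K(I_*)\cap\mathcal T(I)$ lies either in the piece of one of these undiscarded fragments, or in the piece of a stopped fragment. The pieces of the first kind contribute at most $n^3M(4r)^s=Cn^3r^\beta$ to the content.

In the second case the piece is not thick, by the definition of $\mathcal K(I_*)$. If its order is $k$, then (5.3) gives
$$C_1r^{\beta-s}<w^+(v)\le C_1r^{-\gamma}\,2^{-k(s-1)}.$$
For $s\ge1$ this is impossible, since $\beta-s=-\gamma$. For $s<1$ we have $\beta-s+\gamma=(s-1)(s-\gamma)$, so the inequality says that $2^{-k}<r^{s-\gamma}$. The $s$-th power of the diameter of the piece is then at most $4^sr^\beta$. There are at most $n^3$ such pieces, and (5.2) follows. ∎

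**Proposition 5.3.** *Suppose $d>1$ and $\nu(s_{N+1}>0)=0$. Almost surely, $\dim\mathcal T(F)\le d-1+\dim F$ for every nonempty $F\subset(0,\infty)$.*

*Proof.* Let $\gamma>d-1$ and $r=2^{-n}$. By Proposition 3.2, almost surely $S_\gamma(t)\le n^2$ for all large $n$ and all multiples $t\le n$ of $r$. Given $\mathcal G_t$, the variable $N(t,r)$ is a sum of independent Bernoulli variables. When $S_\gamma(t)\le n^2$, its mean is at most $m=Cn^2r^{-\gamma}$, and it exceeds $3m$ with probability at most $e^{-m}$.

So almost surely, for large $n$ and every dyadic interval $I$ of order $n$, the set $\mathcal T(I)$ is covered by $Cn^2r^{-\gamma}$ sets of diameter at most $4r$. Summing over covers of $F$ gives $\dim\mathcal T(F)\le\gamma+\dim F$. ∎

## 6 The dimension of the levels

Suppose $d>1$, and fix $s\in(0,d-1)$. We show that every level outside $U_s$ has dimension zero. If a fragment lies below a level, at a distance comparable to its scale, Proposition 4.4 gives it a fixed chance of putting that level in $U_s$. The difficulty comes from fragments which are much closer to the level than their scale.

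### 6.1 Moving the target

Take $K$ from Lemma 2.1, and put $b'=b+1$. Choose $\varepsilon>0$ with
$$18\varepsilon\le K,\qquad K+\varepsilon<t_*,\qquad12\varepsilon b'\le1.$$
Let $\eta$ be given by Proposition 4.4 for $Q=[\varepsilon,K+\varepsilon]$. For $y,r>0$, define three events:

- $G(y,r)$: some fragment has $x_v>r$ and $(y-h_v)/x_v\in(\varepsilon,K+\varepsilon)$;
- $G_0(y,r)$: some fragment has $r<x_v<3r$ and $|y-h_v|<3\varepsilon x_v$;
- $\Gamma(y,r)$: $[y-\eta r,y+\eta r]\subset U_s$.

**Lemma 6.1.** *(i) $P(G(y,r))\le\eta^{-1}P(\Gamma(y,r))$.*

*(ii) If $4\sqrt r\le y\le3\varepsilon$, then $P(G_0(y,r))\le P(G(y,r))+C\sqrt r\,y^{-1/a}$.*

*Proof.* (i) By right-continuity, if $G(y,r)$ occurs then it has a witness of rational height. Take a finite set of heights, and stop at the first one where there is a witness. By Proposition 4.4, the subtree of a chosen witness produces $\Gamma(y,r)$ with conditional probability at least $\eta$. Now let the finite set increase to the nonnegative rationals.

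(ii) Put $\Delta=16\varepsilon r<y$, and consider the process $V$ with target $y$. We first show that it hits $y-\Delta$ quickly.

Let $\tau'$ be the first time at which $b'u-\xi_u$ reaches $2b'\Delta$. Choose $\lambda>0$ with $b'\lambda-\psi(1+a\lambda)=1$. The martingale $\exp(\lambda(b'u-\xi_u)-u)$ has no upward jumps, so optional stopping gives $E[e^{-\tau'}]=e^{-2\lambda b'\Delta}$. Therefore
$$P(\tau'>\sqrt r)\le\frac{1-e^{-2\lambda b'\Delta}}{1-e^{-\sqrt r}}\le C\sqrt r.$$
Our assumptions imply $b'\sqrt r\le1/16$ and $yb'\le1/4$. If $\tau'\le\sqrt r$, then $\tau'\ge2\Delta$ and $Y_{\tau'}\ge e^{-b'\tau'}$. Since $A_{\tau'}\ge\tau'Y_{\tau'}$,
$$V_{\tau'}\le ye^{b'\tau'}-\tau'\le y-\tau'/2\le y-\Delta.$$
Let $\tau=\inf\{u:V_u\le y-\Delta\}$. By (2.2), outside an event of probability $C\sqrt r$ we have
$$\tau\le\sqrt r,\qquad V_\tau=y-\Delta,\qquad Y_\tau\ge e^{-b'\sqrt r}\ge3/4.\tag{6.1}$$

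Work on the event (6.1), which belongs to $\mathcal F_\tau$. The untagged fragments at time $\tau$ have total mass at most $C\sqrt r$, and their heights are at most $\tau\le y/4$. Each satisfies $P(H_v\ge y/4\mid\mathcal F_\tau)\le C|v|y^{-1/a}$. A witness of $G_0(y,r)$ has height greater than $y/2$. So, outside a further event of probability $C\sqrt r\,y^{-1/a}$, every witness descends from the tagged fragment at time $\tau$.

Relative to that fragment, a witness $v$ has height $h'=(h_v-A_\tau)/Y_\tau$ and scale $x'=x_v/Y_\tau\in(r,4r)$. Hence
$$\frac{y-h'}{x'}=\frac{y-h_v}{x_v}+\frac\Delta{x'}\in(\varepsilon,19\varepsilon)\subset(\varepsilon,K+\varepsilon).$$
So the rescaled process started from the tagged fragment satisfies $G(y,r)$. The fragmentation property concludes. ∎

### 6.2 All levels at once

**Proposition 6.2.** *Almost surely, $\dim\mathcal L(t)=0$ for every $t\notin U_s$.*

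*Proof.* Choose $\theta>0$ with $\theta(2/a+3/2)<1/2$. For large $n$, put $r=2^{-n}$ and $\rho=r^\theta$. Let $y\in[\rho,n]$ be a multiple of $r^2$. For $v\in\mathcal V_{y-\rho}$, put $y_v=\rho/x_v$ and $r_v=r/x_v$.

Call $v$ *active* if its rescaled process satisfies $G(y_v,r_v)$, or if $y_v\le3\varepsilon$ and it satisfies $G_0(y_v,r_v)$. Let $\Gamma_v$ be the event that it satisfies $\Gamma(y_v,r_v)$. This event implies $[y-\eta r,y+\eta r]\subset U_s$.

A fragment with $y_v\le3\varepsilon$ has $x_v\ge\rho$, so there are at most $\rho^{-1/a}$ of them. Each has $y_v\ge\rho\ge4\sqrt{r/\rho}\ge4\sqrt{r_v}$. Conditionally on $\mathcal G_{y-\rho}$, Lemma 6.1 therefore gives
$$\sum_vP(v\text{ active})\le\frac2\eta\sum_vP(\Gamma_v)+C\rho^{-2/a}\sqrt{r/\rho}\le\frac2\eta\sum_vP(\Gamma_v)+1.$$
Different fragments are conditionally independent. If $\sum_vP(\Gamma_v)\ge n^2$, the probability that no $\Gamma_v$ occurs is at most $e^{-n^2}$. Otherwise the mean number of active fragments is $O(n^2)$, and the probability that more than $n^3$ are active is at most $e^{-n^3+O(n^2)}$.

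There are at most $n4^n$ choices of $y$. So almost surely, for all large $n$ and all $y$,
$$[y-\eta r,y+\eta r]\subset U_s,\quad\text{or at most }n^3\text{ fragments of }\mathcal V_{y-\rho}\text{ are active}.\tag{6.2}$$

Now let $t>0$ be outside $U_s$, and let $y_n$ be the multiple of $r^2$ in $[t,t+r^2)$. For large $n$, the second alternative of (6.2) holds at $y_n$. We claim that every proper leaf $z$ of height $t$ lies in an active fragment for infinitely many $n$. To each $h<t$ associate the integer $n$ such that $x_z(h)\in(r,2r]$. Since $z$ is proper, $n\to\infty$ as $h\uparrow t$.

Suppose first that $R_z(h)\in[2\varepsilon,K]$ for some $h$ arbitrarily close to $t$. For such $h$ we have $(y_n-h)/x_z(h)\in[2\varepsilon,K+r]$. When $n$ is large, it follows that $h>y_n-\rho$, and the ancestor of $z$ in $\mathcal V_{y_n-\rho}$ is active through $G$.

Otherwise $R_z$ avoids $[2\varepsilon,K]$ near $t$. It has no downward jumps and its lower limit is less than $K$, so $R_z<2\varepsilon$ near $t$. For large $n$, the ancestor $v\in\mathcal V_{y_n-\rho}$ then has $y_v\le2\varepsilon\rho/(\rho-r^2)\le3\varepsilon$. Also $0<(y_n-h)/x_z(h)<2\varepsilon+r$, so $v$ is active through $G_0$. This proves the claim.

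The points of height $t$ in one fragment of $\mathcal V_{y_n-\rho}$ form a set of diameter at most $2\rho$. Since $\sum_nn^32^{-n\theta\beta}<\infty$ for every $\beta>0$, the proper leaves of height $t$ have dimension zero. The other leaves are countable. ∎

Consequently, almost surely $U=U_s$ for all rational $s\in(0,d-1)$.

### 6.3 A fixed level

**Proposition 6.3.** *For every $t>0$, the probability $q(t)=P(\mathcal L(t)\ne\emptyset,\ t\notin U)$ is zero.*

*Proof.* We first prove this for almost every $t$. Let $B$ be the event that there is a proper leaf of height $t$. Let $B_k$ be the event that, for some $x\le1/k$, the set $U\cap[t-(K+1)x,t+(K+1)x]$ contains an interval of length $2\eta x$.

Freeze each fragment as soon as its scale is at most $1/n$, and let $\mathcal E_n$ be the resulting $\sigma$-field. On $B$, Lemma 2.1 shows that some descendant $v$ of a frozen fragment has $0<t-h_v<Kx_v$. Stopping at a first witness, as in Lemma 6.1(i), gives
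$$P(B_k\mid\mathcal E_n)\ge\eta P(B\mid\mathcal E_n)\qquad\text{for }n\ge k.$$
The $\mathcal E_n$ increase and generate the whole process. Letting $n\to\infty$, we get $B\subset B_k$ almost surely.

Thus, almost surely on $B$, the point $t$ is not a density point of the complement of $U$. Improper leaves occupy only countably many heights. Fubini's theorem and Lebesgue's density theorem now show that $q=0$ almost everywhere. Also $q=0$ outside $(0,t_*)$.

Now fix any target $t>0$. For $0<u<t$, every leaf of height $t$ descends from a fragment at time $u$. So
$$q(t)\le E\sum_{v\text{ at time }u}q\big((t-h_v)/x_v\big)=E\big[Y_u^{-1/a}q(V_u);Y_u>0\big].\tag{6.3}$$
At almost every time before killing, $V$ has derivative $bV_u-1$, which is nonzero when $V_u<t_*$. If a function is differentiable on a set whose image is null, then its derivative vanishes almost everywhere on that set [17]. Hence $q(V_u)=0$ for almost every $u$. Integrating (6.3) over $u\in(0,t)$ gives $q(t)=0$. ∎

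*Proof of Theorem 1.2.* Since $U=U_s$ for all rational $s\in(0,d-1)$, the set $U$ is open and $\dim\mathcal L(t)\ge d-1$ on it. Proposition 5.2 gives the reverse inequality, because $\Psi_d(0)=d-1$. Nonemptiness follows from Proposition 4.4 and Lemma 2.2. The last assertion is Proposition 6.3. ∎

*Proof of Theorem 1.3(i) and (ii).* The lower bound follows from Theorem 1.2 and (2.3). The upper bounds are Propositions 5.2 and 5.3. ∎

## 7 An example and some comments

### 7.1 Proof of Theorem 1.3(iii)

Let $1<d<2$, $a=1/d$ and $c=0$. For each $k\ge1$, let $\nu$ give mass $1/(k(k+1))$ to the split into $2^k$ pieces of mass $2^{-k}$. We call this a split of order $k$. Then $\psi=-\infty$ on $(0,1)$ and $\psi(1)=0$, so $p'/a=d$. A fragment of scale $x$ lives for an exponential length of height with mean $x$, and a split of order $k$ produces fragments of scale $x'=2^{-k/d}x$.

Given $\beta\in(0,2-d)$, put $s=\Psi_d(\beta)$. Then $s\in(d-1,1)$ and $\beta=s(s+1-d)$.

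*The construction.* We prescribe a deterministic sequence of steps, each with an order. At each step, a selected fragment *succeeds* if its split has the prescribed order and its lifetime satisfies the condition below. All its children are then selected. So all members of $\mathcal C_n$ have the same deterministic scale $x_n$.

The steps are grouped in stages, indexed by all sufficiently large integers $j$. Put $R_j=2^{-j!/d}$ and $r_j=R_j^{1/(s+1-d)}<R_j$. Stage $j$ has three parts.

1. *Free steps* have order $j$ and require a lifetime in $[x,2x]$. They are repeated until the scale is at most $R_j^{s/d}$.
2. One *large step* requires a lifetime in $[x,2x]$, and has the order which makes the new scale equal to $R_j$. If such a split occurs at height $h$, all its descendants are given the target $h+R_j$.
3. *Aimed steps* have order $j$. A fragment born at a distance in $[x,2x]$ below its target must split at a distance in $[x',2x']$ below it. They are repeated until the scale is at most $r_j$.

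All successful lifetimes lie in $[x/2,2x]$. So the limit set $\mathcal A$ is compact, its heights are bounded by a constant, and (4.1) holds with $\delta_n=x_n/2$.

*The heights.* Just before the large step of stage $j$, each selected fragment has mass at least $2^{-j}R_j^s$. So this stage has at most $2^jR_j^{-s}=r_j^{-\beta-o(1)}$ targets. Every point of $ht(\mathcal A)$ is within $Cr_j$ of one of them. Hence $\dim ht(\mathcal A)\le\beta$.

*The leaves.* When a fragment succeeds, divide its weight by its conditional probability of success, and share the result equally among its children. A free or large step of order $k$ multiplies the weight by at most $Ck^2(x'/x)^d$. An aimed step multiplies it by at most $Ck^2(x'/x)^{d-1}$. The orders tend to infinity, so the product of the factors $Ck^2$ up to generation $n$ is $x_n^{-o(1)}$. The weights in generation $n$ are therefore at most $x_n^{-o(1)}\omega_n$, where
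$$\omega_n=x_n^d\prod_{i<n,\ i\text{ aimed}}\frac{x_i}{x_{i+1}}.$$

Let $P_j$ be the part of this product which comes from stages before $j$. Then $P_j\le2^j/r_{j-1}=R_j^{-o(1)}$. From just after the large step to the end of stage $j$, we have $2^{-j}r_j\le x_n\le R_j$, and so
$$\omega_n=P_jR_jx_n^{d-1}=P_j\,r_j^{s+1-d}x_n^{d-1}\le x_n^{s-o(1)}.$$
Free steps decrease $\omega_n/x_n^s$, so the bound $\omega_n\le x_n^{s-o(1)}$ holds for all $n$.

At a free or aimed step there are $2^j=x_{n+1}^{-o(1)}$ children, and hence $w^+(v)\le x_{n+1}^{s-o(1)}$. At a large step, $\omega_n\le P_jR_j^s=x_{n+1}^{s-o(1)}$ and $w^+(v)\le C(j!)^2w(v)$, which gives the same bound. The $x_n$ decrease at least geometrically, so Lemma 4.1 applies with $\varepsilon_n=x_{n+1}^{s-o(1)}$. Thus $\dim\mathcal A\ge s$ with positive probability.

*Placing the heights in $U$.* Let the first split occur at height $h$, and take two of the resulting fragments, of common scale $x$. By Proposition 4.4, with positive probability the first one ensures that $h+x[1-\eta,1+\eta]\subset U$. Independently, with positive probability, the second splits at a height in $h+x[1-\eta,1]$ into fragments as small as we wish, and the construction succeeds in the first of these.

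So with positive probability there is a compact set $\mathcal A$ of leaves such that $\dim\mathcal A\ge s$, $\dim ht(\mathcal A)\le\beta$ and $ht(\mathcal A)\subset U$. Here $\mathcal L$ is almost surely uncountable, so by Lemma 2.2 such a set exists almost surely. For $F=ht(\mathcal A)$, Proposition 5.2 gives
$$s\le\dim\mathcal L(F)\le\Psi_d(\dim F)\le\Psi_d(\beta)=s.$$
Since $\Psi_d$ is strictly increasing, $\dim F=\beta$ and $\dim\mathcal L(F)=s$. ∎

### 7.2 Comparison with previous results

Under **(H)**, $p'$ is the Malthusian exponent, and Theorem 1.1(i) is the theorem of [18]. Our results also apply when no such exponent exists. An example is $c=0$ and $\nu=\delta_{\mathbf s}$, with $s_i=\kappa\,(i\log^2(i+1))^{-2}$ and $\kappa$ small. Then $\psi=-\infty$ on $(0,1/2)$ and $\psi(1/2)>0$, so $d=1/(2|\alpha|)$.

For stable trees, $U=(0,H)$ by [1, 8]. This fails in general: if $\nu$ is finite, the tree starts with a segment carrying no leaves. We have not determined which fragmentations satisfy $U=(0,H)$. When $d<1$ and $\dim F<\dim_PF$, we only obtain the two bounds of Propositions 4.3 and 5.1.
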